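\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\Gra}{\mathbf{Gra}}
\newcommand{\StrL}{\mathbf{Str}(\L)}
\newcommand{\Gaif}{\mathsf{Gaif}}
\newcommand{\Cfrak}{\mathfrak{C}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\rest}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\hfill$\blacksquare$\par\medskip}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Algebraic universality without orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

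\begin{document}

\begin{abstract}
We characterise the algebraically universal monotone categories of relational structures, with no change of orientation: they are those that contain the output of the arrow construction for a single rigid gadget. We then ask whether it is enough for such a category to fully embed every small category. This is so if there is a supercompact cardinal, and it fails in the constructible universe. Finally, we prove that $\kappa$-universality implies $\kappa$-somewhere density for every uncountable $\kappa$, and that the converse up to orientation holds at every uncountable limit cardinal but can fail at successors.
\end{abstract}

\maketitle

\section{Introduction}

The representation of groups and monoids by the symmetries of graphs grew, in the hands of Isbell and the Prague school, into a theory of full embeddings between categories \cite{PT}. Its central notion is that of an \emph{algebraically universal} category, one that contains a full copy of the category $\Gra$ of graphs, and hence of every category of algebras and every small category \cite{HP}. Universality is nearly always proved by an arrow construction, in which the edges of a graph are replaced by copies of a fixed gadget.

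Representing much requires a certain density. Babai and Pultr \cite{BP} showed that graphs representing all finite monoids contain subdivisions of all finite cliques; see \cite{KP} for recent refinements. Nešetřil and Ossona de Mendez \cite{NO} proved that a monotone class of finite graphs has a universal class of orientations exactly when it is somewhere dense. Eleftheriadis \cite[Theorem 1.1]{E} extended this to relational structures of unbounded size: the Gaifman class of an algebraically universal category is totally somewhere dense, and a monotone category with such a Gaifman class has an algebraically universal orientation. He also obtained versions for structures of size $<\kappa$, where $\kappa$ is $\omega$ or inaccessible.

These results do not say when the monotone category itself is universal, and the Gaifman class cannot decide this. An exact answer is known for slices of the category of undirected graphs \cite{E2}. Our first theorem gives one for all monotone categories. Here $K_\omega[\lambda]$ is the complete multipartite graph with $\omega$ parts of size $\lambda$, and rigid gadgets are defined in Section~\ref{sec:gadgets}. The value $\kappa=\infty$ stands for the absence of a size bound, so $\infty$-universal means algebraically universal.

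\begin{theorem}\label{th:char}
Let $\Cfrak$ be a monotone category of relational structures, and let $\kappa$ be an uncountable cardinal or $\infty$. The following are equivalent:
\begin{enumerate}
\item $\Cfrak$ is $\kappa$-universal;
\item the full subcategory of $\Gra$ on $K_1$, $K_2$ and the graphs $K_\omega[\lambda]$, $1\leq\lambda<\kappa$, fully embeds in $\Cfrak_{<\kappa}$;
\item there is a rigid gadget $M$ with $|M|<\kappa$ such that $K_\omega[\lambda]\star M\in\Cfrak$ whenever $1\leq\lambda<\kappa$.
\end{enumerate}
\end{theorem}

Thus the arrow construction is the only source of universality in a monotone category. One would like to go further and test universality on small categories alone, as Sichler \cite{S} and Rosický \cite{R} did for certain varieties and complete categories. In the finite setting this is impossible, since a class of bounded expansion represents all finite categories \cite[Section 4]{NO}. In the infinite setting the answer depends on the axioms of set theory.

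\begin{theorem}\label{th:indep}
Consider the statement: every monotone category of structures in a finite relational language that fully embeds all small categories is algebraically universal. It is true if there is a supercompact cardinal, and false if $V=L$. It is therefore independent of $\ZFC$, provided that a supercompact cardinal is consistent.
\end{theorem}

The reason lies in the size of the gadget. Say that a rigid gadget \emph{witnesses} the universality of $\Cfrak$ if it satisfies Theorem~\ref{th:char}(3) with $\kappa=\infty$. The gadgets of \cite{NO,E} are finite. Without orientations, even the first measurable cardinal is in general the least that one can hope for as a bound.

\begin{theorem}\label{th:size}
Let $\theta$ be an uncountable cardinal. If $\theta$ is supercompact, then every algebraically universal monotone category in a finite language has a witness of size $<\theta$. If $\theta$ is not $\omega_1$-strongly compact, then some such category has no witness of size $<\theta$.
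\end{theorem}

Our methods also strengthen both halves of the theorem of \cite{E}.

\begin{theorem}\label{th:dense}
Let $\Cfrak$ be a category of $\L$-structures and $\kappa$ an uncountable cardinal or $\infty$.
\begin{enumerate}[(a)]
\item If $\Cfrak$ is $\kappa$-universal, then $\Gaif(\Cfrak)$ is $\kappa$-somewhere dense. If $\Cfrak$ merely embeds all small categories fully, then $\Gaif(\Cfrak)$ is totally somewhere dense.
\item Let $\kappa$ be $\infty$ or a limit cardinal with $|\L|<\cf(\kappa)$. If $\Cfrak$ is monotone and $\Gaif(\Cfrak)$ is $\kappa$-somewhere dense, then $\Cfrak$ has a $\kappa$-universal full orientation.
\item The conclusion of (b) fails, for one ternary relation, at $\kappa=\lambda^+$ whenever $\lambda$ is singular or the successor of a regular cardinal.
\end{enumerate}
\end{theorem}

As in \cite{NO,E}, we analyse a full embedding through the images of a vertex and an edge. We replace the Ramsey theory used there by the action of the symmetric group, which is why no assumption on $\kappa$ is needed. The main construction is a rigid structure that cannot be replaced by any of its small parts, even when tuples may be deleted one at a time.

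Section~\ref{sec:prelim} collects background. Sections~\ref{sec:gadgets} and~\ref{sec:extract} prove Theorem~\ref{th:char} and the positive halves of Theorems~\ref{th:indep} and~\ref{th:size}. The main construction occupies Section~\ref{sec:anchor} and gives the negative halves in Section~\ref{sec:large}. Orientations are treated in Section~\ref{sec:orient}.

\section{Preliminaries}\label{sec:prelim}

We work in $\ZFC$ and write $[m]=\{1,\dots,m\}$.

\subsection{Graphs and relational structures}

A \emph{category of $\L$-structures} is a full subcategory $\Cfrak$ of the category $\StrL$ of $\L$-structures and homomorphisms, where $\L$ is a relational language. Its objects of size $<\kappa$ form $\Cfrak_{<\kappa}$. A \emph{tuple} of a structure is a member of one of its relations, taken together with the relation symbol. A point in no tuple is \emph{isolated}. A \emph{weak substructure} is obtained by deleting points and tuples. We call $\Cfrak$ \emph{monotone} if it is closed under isomorphic copies of weak substructures. A structure is \emph{rigid} if its only endomorphism is the identity.

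Graphs are sets with one binary relation, and undirected graphs are the symmetric loopless ones. The Gaifman graph $\Gaif(A)$ joins two distinct points of $A$ if they lie in a common tuple, and $A$ is \emph{connected} if $\Gaif(A)$ is. Let $K^r_\lambda$ be the clique $K_\lambda$ with every edge subdivided $r$ times. The class $\Gaif(\Cfrak)$ is \emph{$\kappa$-somewhere dense} if, for some $r\in\omega$, each $K^r_\lambda$ with $\lambda<\kappa$ is a subgraph of one of its members. For $\kappa=\infty$ we say \emph{totally somewhere dense}.

Two structures are \emph{permutation equivalent} if, up to isomorphism, one arises from the other by permuting the entries of each tuple separately. A \emph{full orientation} of $\Cfrak$ is a category of $\L$-structures with the same objects as $\Cfrak$ up to permutation equivalence.

\begin{lemma}\label{lem:tree}
Let $\lambda$ be infinite, and consider a tree order with no chain of size $\lambda$ in which every point has fewer than $\lambda$ predecessors. Its comparability graph contains no subdivision of $K_\lambda$.
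\end{lemma}

\begin{proof}
Two branch vertices $s,t$ of such a subdivision would be incomparable. They are joined by $\lambda$ internally disjoint paths, yet each path from $s$ to $t$ passes through a predecessor of $s$.
\end{proof}

\subsection{Algebraically universal categories}

We call $\Cfrak$ \emph{$\kappa$-universal} if $\Gra_{<\kappa}$ fully embeds in $\Cfrak_{<\kappa}$. This agrees with the definition by algebras; see \cite{PT,E}. We use three classical results.

\begin{fact}[\cite{HP,VPH}, {\cite[Chapter IV]{PT}}]\label{fact:classical}
Every small category fully embeds in $\Gra$, and every set carries a rigid binary relation. There is a full embedding $\Psi$ of $\Gra$ into the connected $3$-colourable undirected graphs with at least one edge such that $|\Psi(G)|\leq|G|+\aleph_0$.
\end{fact}

We allow the empty graph in $\Gra$. This is harmless, as one may first add a new point to every graph and distinguish it by extra relations. Note that $\Psi(\emptyset)$ is countable and rigid, so it has at least two edges.

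\subsection{Set theory}

A cardinal $\theta$ is \emph{supercompact} if for each $\mu$ there is an elementary embedding $j$ of the universe into a transitive class closed under $\mu$-sequences, with critical point $\theta$ and $j(\theta)>\mu$. It is \emph{$\omega_1$-strongly compact} if it is uncountable and every $\theta$-complete proper filter extends to a countably complete ultrafilter. No cardinal below the first measurable has this property \cite{BM}.

\begin{fact}[Jensen \cite{J}]\label{fact:jensen}
If $V=L$ and $\theta$ is an infinite successor cardinal, there is a stationary $S\subseteq\theta$, consisting of ordinals of cofinality $\omega$, such that $\diamondsuit(S)$ holds and $S\cap\alpha$ is non-stationary for all $\alpha<\theta$ of uncountable cofinality.
\end{fact}

\begin{fact}[Łoś--Eda, {\cite[Chapter III]{EM}}]\label{fact:eda}
Every group homomorphism $\mathbb{Z}^I\to\mathbb{Z}$ is a finite integer combination of limits along countably complete, possibly principal, ultrafilters on $I$.
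\end{fact}

\begin{fact}[Todorcevic \cite{T}]\label{fact:rho}
For every infinite regular $\mu$ there is $\varrho:[\mu^+]^2\to\mu$ such that, for each $\nu<\mu$, the relation ``$\alpha<\beta$ and $\varrho(\alpha,\beta)\leq\nu$'' is a tree order in which every point has fewer than $\mu$ predecessors.
\end{fact}

\section{Rigid gadgets}\label{sec:gadgets}

We use a symmetric form of the arrow construction. As in \cite[Section 5]{E}, copies of the gadget may share a part attached to a vertex and a part common to all.

\begin{definition}
A \emph{gadget} is an $\L$-structure $M$ with an automorphism $\tau$ and a subset $X$ such that $\tau^2=\id$, the set $P=X\cap\tau X$ is fixed pointwise by $\tau$, and $X\neq P$. Put $W=M\setminus(X\cup\tau X)$. Let $G$ be a non-empty undirected graph without isolated vertices. The domain of $G\star M$ is
\[P\ \sqcup\ \big(G\times(X\setminus P)\big)\ \sqcup\ (E(G)\times W)/{\sim},\]
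where $((u,v),w)\sim((v,u),\tau w)$. For $(u,v)\in E(G)$ define
\[\phi_{uv}(x)=\begin{cases}
x&\text{if }x\in P,\\
(u,x)&\text{if }x\in X\setminus P,\\
(v,\tau x)&\text{if }x\in\tau X\setminus P,\\
[(u,v),x]&\text{if }x\in W.
\end{cases}\]
The \emph{support} of this point is $\emptyset$, $\{u\}$, $\{v\}$ or $\{u,v\}$ respectively. The tuples of $G\star M$ are the images of the tuples of $M$ under the maps $\phi_{uv}$. The gadget is \emph{rigid} if the $\phi_{ij}$ are the only homomorphisms $M\to K_\omega\star M$.
\end{definition}

Each $\phi_{uv}$ is injective, and $\phi_{vu}=\phi_{uv}\tau$. A homomorphism $g:G\to G'$ induces a homomorphism $g\star M$ with $(g\star M)\phi_{uv}=\phi_{g(u)g(v)}$. It carries a point with support $S$ to one with support $g(S)$. If $g$ is injective on a set $F$, then $g\star M$ is injective on the points whose support lies in $F$.

The following splitting argument is the gadget form of one in \cite[Section 4]{E}.

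\begin{lemma}\label{lem:path}
Let $M$ be a rigid gadget. Then $\Gaif(M)$ has a path $x_0,\dots,x_s$ with $x_0\in X\setminus P$, $x_s\in\tau X\setminus P$ and all other vertices in $W$. Hence, for infinite $\lambda$, the graph $\Gaif(K_\omega[\lambda]\star M)$ contains a copy of $K_\lambda^{2s-1}$ that avoids $P$.
\end{lemma}

\begin{proof}
Let $U$ be the union of the components of $\Gaif(M)-P$ that meet $X\setminus P$. Suppose that $U$ misses $\tau X$. Every tuple lies in $U\cup P$ or in $M\setminus U$, so the map equal to $\phi_{01}$ on $U$ and to $\phi_{10}$ elsewhere is a homomorphism $M\to K_\omega\star M$. It identifies $x$ with $\tau x$ for $x\in X\setminus P$, so it is not one of the $\phi_{ij}$. This contradiction gives a path from $X\setminus P$ to $\tau X\setminus P$ avoiding $P$, and a shortest one is as required.

Its images under the $\phi_{uv}$, with $u$ in the first part of $K_\omega[\lambda]$ and $v$ in the second, form the $(s-1)$-subdivision of $K_{\lambda,\lambda}$. Finally, $K_{\lambda,\lambda}$ contains $K^1_\lambda$.
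\end{proof}

\begin{lemma}\label{lem:full}
If $M$ is a rigid gadget, then $-\star M$ is a full embedding on the non-empty countably colourable undirected graphs without isolated vertices.
\end{lemma}

\begin{proof}
Let $G$ be such a graph. For every finite $F\subseteq G$, some homomorphism $G\to K_\omega$ is injective on $F$. We first show that any $h:M\to G\star M$ is one of the $\phi_{uv}$.

Take a tuple $\bar m$ containing $x_0$ and $x_1$ from Lemma~\ref{lem:path}. The supports of the entries of $\phi_{ij}(\bar m)$ have union $\{i,j\}$. The tuple $h(\bar m)$ lies in the image of some $\phi_{uv}$. Given $y\in M$, choose $g:G\to K_\omega$ injective on the union of $\{u,v\}$ and the support of $h(y)$. By rigidity $(g\star M)h=\phi_{ij}$ for some $i,j$, and evaluation at $\bar m$ gives $\{i,j\}=\{g(u),g(v)\}$. In particular, the support of $h(x_0)$ is $\{u\}$ or $\{v\}$. After exchanging $u$ and $v$ if necessary, a choice independent of $y$, it is $\{u\}$. Then $(i,j)=(g(u),g(v))$, so $h(y)$ and $\phi_{uv}(y)$ have the same image under $g\star M$. They are therefore equal.

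Now let $k:G\star M\to G'\star M$ be a homomorphism. For each $(u,v)\in E(G)$ we have $k\phi_{uv}=\phi_{u'v'}$ for some $(u',v')\in E(G')$. Since $k(u,x_0)=(u',x_0)$ and $k(v,x_0)=(v',x_0)$, the rule $u\mapsto u'$ defines a homomorphism $f:G\to G'$. It is the unique one with $k=f\star M$.
\end{proof}

\section{Gadgets in universal categories}\label{sec:extract}

We now recover a gadget from an arbitrary full embedding.

\begin{proposition}\label{prop:extract}
Let $F:\mathfrak{K}\to\StrL$ be a full embedding, where $\mathfrak{K}$ is a full subcategory of $\Gra$ containing $K_1$, $K_2$ and $K_\omega=K_\omega[1]$. There is a rigid gadget $M$ with $|M|\leq|F(K_2)|$ such that, for each $K=K_\omega[\lambda]$ in $\mathfrak{K}$, there is an injective homomorphism $\psi_K:K\star M\to F(K)$.
\end{proposition}

\begin{proof}
For an edge $(u,v)$ of $K$, let $e_{uv}:F(K_2)\to F(K)$ be the image under $F$ of the map $0\mapsto u$, $1\mapsto v$. Let $M$ be the weak substructure of $F(K_\omega)$ formed by the images of the points and tuples of $F(K_2)$ under $e_{01}$.

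The permutations of $\omega$ act on $F(K_\omega)$ by automorphisms. A finite set $S\subseteq\omega$ \emph{supports} a point if every permutation fixing $S$ pointwise fixes that point. The pointwise stabilisers of finite sets $S,S'$ generate that of $S\cap S'$, so a point with a finite support has a least one. All points of $M$ are supported by $\{0,1\}$. The transposition $(0\,1)$ restricts to an automorphism $\tau$ of $M$. Let $X$ consist of the points of $M$ supported by $\{0\}$. Then $P=X\cap\tau X$ consists of the points of $M$ with empty support, and $\tau$ fixes them.

The maps $K_1\to K_\omega$ with values $0$ and $1$ give distinct homomorphisms $v_0,v_1:F(K_1)\to F(K_\omega)$. The image of $v_0$ lies in $X$, and $v_1=\tau v_0$. Hence $X\neq P$, and $M$ is a gadget.

Every edge $(u,v)$ of $K$ is $(g(0),g(1))$ for some homomorphism $g:K_\omega\to K$. Let $\psi_{uv}$ be the restriction of $F(g)$ to $M$. It does not depend on $g$, because $\psi_{uv}e_{01}=e_{uv}$. Also $\psi_{vu}=\psi_{uv}\tau$. Let $x\in X$, and let $v,v'$ be neighbours of $u$. If $v$ and $v'$ are adjacent, choose $g$ with $g(2)=v'$ as well. As $(1\,2)$ fixes $x$, we get $\psi_{uv}(x)=\psi_{uv'}(x)$. If they are not adjacent, the same follows by passing through a common neighbour of $u,v,v'$. For $x\in P$ we also have $\psi_{uv}(x)=\psi_{vu}(x)$, so this value is the same for all edges, $K$ being connected. Thus $\psi_K\phi_{uv}=\psi_{uv}$ defines a homomorphism $\psi_K$.

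Consider $\psi=\psi_{K_\omega}$. Each $\psi_{ij}$ is the restriction of the action of a permutation. So it is injective, and the least support of $\psi(z)$ is the support of $z$ in $K_\omega\star M$. Two points with the same support lie in the image of one $\phi_{ij}$. Hence $\psi$ is injective. For general $K$ and distinct $z,z'\in K\star M$, choose $g:K\to K_\omega$ injective on the union of their supports. Then $F(g)\psi_K=\psi\circ(g\star M)$ separates $z$ from $z'$, and so does $\psi_K$.

Finally, let $h:M\to K_\omega\star M$ be a homomorphism. As $F$ is full, $\psi he_{01}=e_{ij}=\psi\phi_{ij}e_{01}$ for some $i\neq j$. Since $\psi$ is injective and $e_{01}$ is onto $M$, we get $h=\phi_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
That (1) implies (2) is clear, and (2) implies (3) by Proposition~\ref{prop:extract} and monotonicity. Assume (3). If $|G|<\kappa$, then $\Psi(G)$ is a subgraph of $K_\omega[\lambda]$ for some $\lambda<\kappa$. So $\Psi(G)\star M$ belongs to $\Cfrak_{<\kappa}$, and Lemma~\ref{lem:full} gives (1).
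\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dense}(a)]
The first assertion follows from Proposition~\ref{prop:extract} and Lemma~\ref{lem:path}, as one gadget serves all $\lambda<\kappa$. For the second, apply them for each infinite $\lambda$ to the small category on $K_1,K_2,K_\omega,K_\omega[\lambda]$. The path length may depend on $\lambda$, but some value occurs for unboundedly many $\lambda$.
\end{proof}

The next proof is an instance of Magidor's reflection argument \cite{M}.

\begin{proposition}\label{prop:super}
Let $\theta$ be supercompact and $|\L|<\theta$. If a monotone category $\Cfrak$ of $\L$-structures fully embeds all small categories, then it is algebraically universal and has a witness of size $<\theta$.
\end{proposition}

\begin{proof}
We may assume that $\L\in V_\theta$. A \emph{subgadget} of $M$ is a gadget given by a $\tau$-invariant substructure $M'$ and the set $X\cap M'$. Then $G\star M'$ is a weak substructure of $G\star M$.

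Let $M$ be a rigid gadget. Take $j:V\to N$ with critical point $\theta$ such that $j(\theta)>|M|$ and $N$ is closed under $|M|$-sequences. In $N$, the pointwise image $j[M]$ is a subgadget of $j(M)$ of size $<j(\theta)$. It is isomorphic to $M$, so it is rigid in $V$ and hence in $N$. By elementarity, $M$ has a rigid subgadget of size $<\theta$.

By Proposition~\ref{prop:extract}, for each $\lambda$ there is a rigid gadget $M_\lambda$ with $K_\omega[\lambda]\star M_\lambda\in\Cfrak$. We have just seen that we may take $|M_\lambda|<\theta$. Up to isomorphism there is only a set of such gadgets, so one of them serves unboundedly many $\lambda$. By monotonicity it serves all $\lambda$, and Theorem~\ref{th:char} applies.
\end{proof}

This proves the positive halves of Theorems~\ref{th:indep} and~\ref{th:size}.

\section{Rigid structures without small rigid parts}\label{sec:anchor}

Suppose that a structure $Z$ has no homomorphism to a countable structure $H$, although all its small parts do. We want to combine $Z$ and $H$ into a rigid structure whose small parts are not rigid. The difficulty is that a weak substructure may omit the target $H$. The construction below makes every such omission produce an endomorphism.

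\begin{proposition}\label{prop:anchor}
Let $\theta$ be uncountable, and let $H,Z$ be non-empty structures without isolated points in a finite language. Suppose that $H$ is countable, that $Z$ is rigid and connected, that there is no homomorphism $Z\to H$, and that every substructure of $Z$ of size $<\theta$ has a homomorphism to $H$. Then there are a structure $Q$, in a finite language depending only on that of $H$, and distinct points $p,q\in Q$ such that:
\begin{enumerate}[(i)]
\item $Q$ is rigid and has no isolated points;
\item every weak substructure of $Q$ of size $<\theta$ that contains $p$ and $q$ has an endomorphism $h\neq\id$ which either fixes both $p$ and $q$, or sends both to one of them;
\item if $\Gaif(Z)$ contains no subdivision of $K_{\omega_1}$, then neither does $\Gaif(Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first reduce to one relation. Give the relations $R_1,\dots,R_l$ a common arity by repeating last entries. Replace each tuple $\bar x$ of $R_i$ by $(\bar x,d_1,\dots,d_l)$, where $d_i$ is the first entry of $\bar x$ and the other $d_j$ are new points. A homomorphism between recoded structures preserves the old points and the index $i$, so it is the unique extension of a homomorphism between the original ones. All hypotheses survive, including that of (iii). So let $H$ and $Z$ have a single relation, of arity $k$, and put $m=k+3$.

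\medskip\noindent\emph{Blocks.}
We build an auxiliary structure $Y$ with relations $E_1,\dots,E_m,A,S,S_0$. Fix a point $t_I$ for each non-empty $I\subseteq[m]$. To \emph{mark} a point $x$ at $i$ is to add the tuples $E_i(t_I,x)$ for all $I$ with $i\notin I$. There are three kinds of \emph{block}. The marks count among the tuples of a block, but the $t_I$ do not count among its points.
\begin{itemize}
\item A \emph{plain} block is one point, marked at $4,\dots,m$.
\item A \emph{twin} block has points $c,f,f'$ and tuples $S(c,f,f')$, $S(c,f',f)$. The points $f,f'$ are marked at $1$, and $c$ is marked at $2$.
\item An \emph{initial} block has points $c,a,f,f',g,g'$. Its tuples are $A(g,a)$, $A(g',a)$, $S_0(c,a,f,f',g,g')$, and the three tuples obtained from the last by exchanging $f$ with $f'$, $g$ with $g'$, or both. The points $f,f'$ are marked at $1$, and $a$ is marked at $3$.
\end{itemize}

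Next we define a finite structure $T$ that absorbs incomplete blocks, in the spirit of homomorphism duals \cite{NT}. It contains the $t_I$. For each kind of block and each proper subset of its tuples, it contains a \emph{defective copy}, which has all the points of the block but only those tuples. These copies are disjoint, except that the defective initial copies share their point $c$, which we call $t$. There is one more point $d$, with a tuple $A(g,d)$ for the point $g$ of each defective initial copy. The points of $T$ other than the $t_I$ are called \emph{dead}. Finally, $T$ has the tuples $E_i(t_I,x)$ for all dead $x$ and all $i\in I$. We never refer to defective copies as blocks.

A \emph{link} on $(x_1,\dots,x_m)$ is a new point $y$ with the tuples $E_i(y,x_i)$, $i\in[m]$. Suppose we are given a twin or initial block $N_0$, a point $b$, and $k$-tuples $\bar w_0,\bar w_1,\dots$ of plain points. The \emph{chain} on these data consists of new twin blocks $N_1,N_2,\dots$ and links $y_n$ on $(f_n,c_{n+1},b,\bar w_n)$ for $n\in\omega$. Here $c_n,f_n,f'_n$ denote the points $c,f,f'$ of $N_n$.

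The structure $Y$ is the union of $T$ and two further parts.
\begin{itemize}
\item The \emph{$H$-part} has an initial block $N_0$ with points $c_0,a,f_0,f_0',g,g'$, and a plain block on each point of $H$. It also has the chain on $N_0$, $a$ and a list $(\bar w_n)$ of the tuples of $H$ in which each occurs infinitely often.
\item The \emph{$Z$-part} has a point $z$ with the tuple $A(g,z)$, and a plain block on each point of $Z$. For each tuple $\bar w$ of $Z$ it has a new twin block, and the chain on this block, $z$ and a sequence $(\bar w_n)$. Here $\bar w_0=\bar w$, and the entries of $\bar w_1,\bar w_2,\dots$ are distinct new plain points. We regard this first twin block and these new points as belonging to the chain of $\bar w$.
\end{itemize}
From now on $N_n$ and $y_n$ refer to the $H$-part.

\begin{claim}\label{cl:rigid}
The only endomorphism $h$ of $Y$ fixing $T$ pointwise is the identity.
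\end{claim}

\begin{claimproof}
Each block is mapped bijectively onto a block or defective copy of the same kind. For plain blocks this is because no other points carry marks at $4$. For the other kinds, look at the tuples of $S$ or $S_0$: their entries are distinct, and they all contain $c$ or $a$ respectively. The tuples of the block are then mapped injectively to those of its image, so the image is not defective. In particular $h$ maps $N_0$ onto itself, and $A(g,z)$ forces $h(z)\in\{z,a\}$.

A link on $(x_1,\dots,x_m)$ is mapped to a link or to some $t_I$. In the second case $h(x_i)$ is dead for $i\in I$, which we have excluded. So links go to links. Each twin or initial block contains the first point of exactly one link. Consequently $y_0$ is fixed, and in any chain the successor of a fixed link is fixed. It follows that $h$ fixes the $H$-part, except possibly for $g$ and $g'$.

The last $k$ points of the links define a $k$-ary relation on the plain points, and $h$ preserves it. The resulting structure is the disjoint union of $H$, $Z$ and single tuples with distinct entries. Each of these single tuples maps to $H$. Since $Z$ is connected and does not map to $H$, we get $h(Z)\subseteq Z$, and so $h$ is the identity on $Z$. Hence $h$ fixes the first link of every chain in the $Z$-part, and then the whole chain. It therefore fixes $z$, and so also $g$ and $g'$.
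\end{claimproof}

\begin{claim}\label{cl:small}
Let $Y'$ be a weak substructure of $Y$ of size $<\theta$ that contains $c_0$ and all points and tuples of $T$. Then $Y'$ has an endomorphism $h\neq\id$ that fixes $T$ pointwise and satisfies $h(c_0)\in\{c_0,t\}$.
\end{claim}

\begin{claimproof}
Call a block, and each of its points, \emph{broken} if one of its tuples is missing from $Y'$. If $N_0$ is broken, call $z$ broken as well. We define a map $\rho$ on $Y'$ that fixes $T$. If $N_0$ is unbroken, $\rho$ also fixes the $Z$-part. On the remaining points it acts as follows.
\begin{itemize}
\item Unbroken blocks are fixed. A broken block is sent to the defective copy having exactly its surviving tuples, and a broken $z$ is sent to $d$.
\item For a link $y$ on $(x_1,\dots,x_m)$, let $I$ be the set of $i$ such that $E_i(y,x_i)$ is missing or $x_i$ is broken. Send $y$ to $t_I$ if $I\neq\emptyset$, and fix it otherwise.
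\end{itemize}
This is an endomorphism. The tuples of blocks and $A(g,z)$ are preserved by the definition of $T$. Suppose that $E_i(y,x_i)$ survives and $y$ is sent to $t_I$. If $i\in I$, then $\rho(x_i)$ is dead, so $E_i(t_I,\rho(x_i))$ is a tuple of $T$. If $i\notin I$, then $x_i$ lies in an unbroken block, and $E_i(t_I,x_i)$ is one of its marks.

If $N_0$ is broken then $\rho(c_0)=t$, and otherwise $\rho(c_0)=c_0$. So we are done unless $\rho=\id$. In that case $N_0$ is unbroken, and each link $y_n$ in $Y'$ has all its tuples and is a link on unbroken points. Suppose that some $y_n$ is absent, and take the least such $n$. Then $N_n$ is unbroken, and exchanging $f_n$ with $f_n'$ is an automorphism of $Y'$. We may thus assume that $Y'$ contains the whole $H$-part with all its tuples. If $z\notin Y'$, exchange $g$ with $g'$.

Suppose finally that $z\in Y'$. Let $Z'$ be the substructure of $Z$ induced on $Z\cap Y'$ and the entries of all tuples whose chain meets $Y'$. As $|Z'|<\theta$, there is a homomorphism $e:Z'\to H$. For each such tuple $\bar w$, choose $n\geq1$ such that $e(\bar w)$ is the $n$-th term of the list of tuples of $H$. Map the chain of $\bar w$ along the chain of the $H$-part, starting at $N_n$ and $y_n$. Use $e$ on $Z\cap Y'$, send $z$ to $a$, and fix everything else. Since $A(g,a)$ holds, this is an endomorphism of $Y'$, and it moves $z$.
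\end{claimproof}

\noindent\emph{Forcing the presence of $T$.}
Give every relation symbol two new initial coordinates, and add a binary symbol $U$. List the tuples of $T$ as $R_1(\bar x_1),\dots,R_n(\bar x_n)$. The structure $Q$ has the points of $Y$ and new points $p=p_0,\dots,p_n$ and $q=q_0,\dots,q_n$. These carry two \emph{threads} of $n+1$ tuples each:
\[R_j(p_{j-1},p_j,\bar x_j)\ \ (j\in[n]),\quad U(p_n,t);\qquad
R_j(q_{j-1},q_j,\bar x_j)\ \ (j\in[n]),\quad U(q_n,c_0).\]
Every other tuple $R(\bar x)$ of $Y$ becomes $R(u,u',\bar x)$, where $u,u'$ are new \emph{auxiliary} points used nowhere else.

For (i), note that $Q$ has no isolated points, and let $h$ be an endomorphism. By $U$, it maps $\{p_n,q_n\}$ into itself. For $j\geq1$, each of $p_j,q_j$ is the second entry of exactly one tuple. By downward induction, $h$ maps the first $n$ tuples of each thread in order onto those of a thread. So it fixes $T$ pointwise. It restricts to an endomorphism of $Y$, which is the identity by Claim~\ref{cl:rigid}. As $t\neq c_0$, the threads are then fixed, and so are the auxiliary points.

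For (ii), let $Q'$ be such a weak substructure. Let $\ell$ and $\ell'$ be the lengths of the longest initial segments of the two threads that survive in $Q'$. Suppose that $\ell\leq\ell'$ and $\ell\leq n$. Then $p_0,\dots,p_\ell$ occur only in the first $\ell$ tuples of their thread. Sending $p_j$ to $q_j$ for $j\leq\ell$, and fixing all else, is an endomorphism as required. The case $\ell'\leq\ell$, $\ell'\leq n$ is symmetric.

Otherwise both threads survive entirely. Forgetting the new points, the new coordinates and $U$ then gives a structure $Y'$ as in Claim~\ref{cl:small}. Extend the resulting $h$ to $Q'$ as follows. Fix each $p_j$. Fix each $q_j$ if $h(c_0)=c_0$, and send it to $p_j$ if $h(c_0)=t$. Send the auxiliary points of a surviving tuple $R(u,u',\bar x)$ to the first two entries of a tuple of $Q'$ lying over $R(h\bar x)$. Fix the other auxiliary points. This endomorphism is as required.

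For (iii), delete $T$, the threads, the $H$-part, $z$, and the auxiliary points of the tuples among these. This is a countable set, so a subdivision of $K_{\omega_1}$ in $\Gaif(Q)$ leaves another one behind. What remains outside $Z$ splits into countable pieces with no edges between them, each attached only to one point or one tuple of $Z$. The branch vertices have uncountable degree and so lie in $Z$. Replacing each passage through a piece by an edge of $\Gaif(Z)$ gives a subdivision of $K_{\omega_1}$ there.
\end{proof}

\section{Large gadgets and small categories}\label{sec:large}

Let $Q,p,q,\theta$ be as in Proposition~\ref{prop:anchor}, and let $D$ be a new ternary symbol. For infinite $\mu$, form $Q_\mu$ by adding to $Q$ a set of $\mu$ \emph{left} points and a set of $\mu$ \emph{right} points, with the tuples $D(x,y,p)$ and $D(x,y,q)$ for all left $x$ and right $y$.

\begin{lemma}\label{lem:lower}
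The graphs of size $\leq\mu$ without isolated vertices fully embed in the monotone closure of $Q_\mu$, by a functor that does not depend on $\mu$.
\end{lemma}

\begin{proof}
Given $G$, add to $Q$ the vertices of $G$ as left points and its edges as right points, with tuples $D(u,e,p)$ and $D(v,e,q)$ for each $e=(u,v)$. A homomorphism between two such structures maps $Q$ into $Q$, and so is the identity there. It therefore sends vertices to vertices and edges to edges, preserving heads and tails. Conversely, every graph homomorphism gives such a map.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\lambda$ be infinite and suppose that $\Gaif(Q)$ contains no subdivision of $K_\lambda$. If $M$ is a rigid gadget and $K_\omega[\lambda]\star M$ is a weak substructure of $Q_\mu$, then $|M|\geq\theta$.
\end{lemma}

\begin{proof}
The subdivided clique of Lemma~\ref{lem:path} avoids $P$ and is not contained in $\Gaif(Q)$. So some $D$-tuple of $M$ has an entry outside $P$. Put $B=\Psi(\emptyset)\star M$. This is a weak substructure of $Q_\mu$ with at least two $D$-tuples. It is rigid by Lemma~\ref{lem:full}, and $|B|\leq|M|+\aleph_0$.

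Suppose that only one of $p,q$ occurs in the $D$-tuples of $B$. Sending all left and right points to those of a single $D$-tuple is then a non-trivial endomorphism. So both occur. If $|M|<\theta$, apply Proposition~\ref{prop:anchor}(ii) to the part of $B$ in $Q$. If the resulting $h$ fixes $p$ and $q$, extend it by the identity. Otherwise choose a tuple $D(x,y,h(p))$ of $B$, and send all left points to $x$ and all right points to $y$. Either way $B$ is not rigid, a contradiction.
\end{proof}

It remains to supply $H$ and $Z$. The first choice comes from the theory of group radicals; see \cite{BM}.

\begin{proof}[Proof of Theorem~\ref{th:size}]
Only the second assertion remains. Let $\mathcal{F}$ be a $\theta$-complete proper filter on a set $I$ that extends to no countably complete ultrafilter. Put $H=\mathbb{Z}$ and $Z=\mathbb{Z}^I/\mathcal{F}$. Equip both with the graph of addition and the unary relation $\{1\}$. Add a binary relation that is full on $H$ and rigid on $Z$. Then $Z$ is rigid and connected.

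Choose representatives for the points of a substructure of $Z$ of size $<\theta$. The equations given by its tuples hold simultaneously at some $i\in I$, and evaluation at $i$ is a homomorphism to $H$. A homomorphism $Z\to H$ would give a non-zero group homomorphism $\varphi:\mathbb{Z}^I\to\mathbb{Z}$ that kills every function vanishing on a member of $\mathcal{F}$. By Fact~\ref{fact:eda}, $\varphi=\sum_{j}n_j\lim_{\mathcal{U}_j}$, with distinct countably complete $\mathcal{U}_j$ and non-zero $n_j$. As $\mathcal{F}\not\subseteq\mathcal{U}_1$, there is a set in $\mathcal{U}_1$, and in no other $\mathcal{U}_j$, that is disjoint from a member of $\mathcal{F}$. On its characteristic function $\varphi$ equals both $n_1$ and $0$, a contradiction.

So Proposition~\ref{prop:anchor} yields $Q$. The monotone closure of the class of all $Q_\mu$ is algebraically universal, by Lemma~\ref{lem:lower} and Fact~\ref{fact:classical}. Lemma~\ref{lem:upper}, with $\lambda>|Q|$, shows that every witness has size at least $\theta$.
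\end{proof}

For Theorem~\ref{th:indep} we use many structures $Z$ at once, and these must be sparse. We combine the uniformisation of ladder systems with a coding argument in the style of Shelah's black box; see \cite{EM} for both.

\begin{lemma}\label{lem:ladder}
Assume $V=L$. There is a countable structure $H$ such that, for every infinite successor cardinal $\theta$, some $Z$ satisfies the hypotheses of Proposition~\ref{prop:anchor} and $\Gaif(Z)$ contains no subdivision of $K_{\omega_1}$.
\end{lemma}

\begin{proof}
Take $S$ from Fact~\ref{fact:jensen}, and for each $\delta\in S$ an increasing sequence $\eta_\delta\in\delta^\omega$ cofinal in $\delta$. By $\diamondsuit(S)$ there are maps $f_\delta:\delta^{<\omega}\to2$ such that every $f:\theta^{<\omega}\to2$ extends some $f_\delta$. Put $c_\delta(n)=1-f_\delta(\eta_\delta\rest n)$.

For $\beta<\alpha<\theta$, the sequences $\eta_\delta$ with $\delta\in S\cap(\beta,\alpha]$ have pairwise disjoint tails above $\beta$. We recall the induction on $\alpha$. Successor steps are trivial. For limit $\alpha$, cut $(\beta,\alpha)$ into intervals $(\gamma,\gamma']$ along a closed cofinal set that starts at $\beta$ and has no limit points in $S\cap\alpha$, and treat each interval separately. If $\alpha\in S$, take the cut points after $\beta$ to be a tail of $\eta_\alpha$. The other tails then avoid it.

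Fix a bijection $\pi:\theta\to\theta^{<\omega}$, and define $\Gamma:\theta^\omega\to\theta^\omega$ as follows. If some $\xi$ satisfies $\pi(\eta(n))=\xi\rest n$ for all large $n$, put $\Gamma(\eta)=\xi$. Otherwise put $\Gamma(\eta)=\eta$. The graph of a function is $3$-colourable once its loops are removed \cite{K}. So there is $\chi:\theta^\omega\to3$ with $\chi(\Gamma\eta)\neq\chi(\eta)$ whenever $\Gamma\eta\neq\eta$.

The points of $Z$ are the \emph{nodes} $s\in\theta^{<\omega}$, points $x_\delta$ for $\delta\in S$, and points $b_\eta$ for $\eta\in\theta^\omega$. Its tuples are
\[\mathrm{Root}(\emptyset),\quad\mathrm{Next}(s,s^\frown\alpha),\quad C_{c_\delta(n)}(x_\delta,\eta_\delta\rest n),\quad B_{\chi(\eta)}(b_\eta,\eta\rest n).\]
The points of $H$ are the pairs $(n,i)\in\omega\times2$, the numbers $k\in\omega$, and a point $b$. It has all tuples $\mathrm{Root}((0,i))$, $\mathrm{Next}((n,i),(n+1,i'))$ and $B_j(b,(n,i))$. It also has $C_i(k,(n,i'))$ whenever $n<k$ or $i=i'$. Neither structure has isolated points, and $Z$ is connected.

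A homomorphism $Z\to H$ would send each node $s$ to $(|s|,f(s))$ for some $f:\theta^{<\omega}\to2$. For each $\delta$ we would have $f(\eta_\delta\rest n)=c_\delta(n)$ for all large $n$. This is false when $f$ extends $f_\delta$. On the other hand, a substructure of size $<\theta$ contains $x_\delta$ only for a bounded set of $\delta$. Disjoint tails give a single $f$ meeting this condition for all such $\delta$, and hence a homomorphism to $H$.

An endomorphism $h$ of $Z$ maps nodes to nodes, preserving length and extension. It thus acts on $\theta^\omega$, and it sends $b_\eta$ to $b_{h\eta}$, so $\chi(h\eta)=\chi(\eta)$. Suppose that $h(s)\neq s$ for a node $s$. Extend $s$ to $\eta$ by the recursion $\eta(n)=\pi^{-1}(h(\eta\rest n))$ for $n\geq|s|$. Then $\Gamma\eta=h\eta\neq\eta$, contradicting the choice of $\chi$. So $h$ fixes all nodes, and hence all $b_\eta$ and $x_\delta$.

Finally, put each $x_\delta$ and each $b_\eta$ on top of its branch of $\theta^{<\omega}$. Then $\Gaif(Z)$ is a subgraph of the comparability graph of a tree of height $\omega+1$, and Lemma~\ref{lem:tree} applies.
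\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:indep}]
Proposition~\ref{prop:super} gives the first half, so assume $V=L$. For each infinite successor cardinal $\theta$, let $Q^\theta$ be given by Lemma~\ref{lem:ladder} and Proposition~\ref{prop:anchor}. Let $\Cfrak$ be the monotone closure of the class of all $Q^\theta_\theta$. These structures share a finite language. By Fact~\ref{fact:classical} and Lemma~\ref{lem:lower}, $\Cfrak$ fully embeds every small category.

Suppose that $\Cfrak$ is algebraically universal, and let $M$ be a witness given by Theorem~\ref{th:char}. Choose an uncountable $\lambda$ larger than $|Q^\theta_\theta|$ for all $\theta\leq|M|$. Then $K_\omega[\lambda]\star M$ is, up to isomorphism, a weak substructure of $Q^\theta_\theta$ for some $\theta>|M|$. This contradicts Lemma~\ref{lem:upper}.
\end{proof}

If the points $x_\delta$ are omitted, the proof that $Z$ is rigid works in $\ZFC$. So there is a monotone category with arbitrarily large rigid objects that is not even totally somewhere dense.

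\section{Orientations of monotone categories}\label{sec:orient}

In \cite[Section 8]{E} a subdivided clique is made uniform by the Erdős--Rado theorem, at exponential cost. Allowing the paths to double in length reduces the cost to one cardinal successor. We then read a graph off the first two coordinates of the tuples, as is done with the arc graphs of \cite[Section 7]{E}.

Let $M$ be a finite structure partitioned into sets $P,A,B,W$, and let $G$ be a loopless graph. Take one copy of $P$, a copy $A_u$ of $A$ for each vertex $u$, and copies $B_e,W_e,W_e'$ of $B,W,W$ for each edge $e=(u,v)$. Place a \emph{tail copy} of $M$ on $P\cup A_u\cup B_e\cup W_e$ and a \emph{head copy} on $P\cup A_v\cup B_e\cup W'_e$. Call the result $G[M]$.

\begin{lemma}\label{lem:pattern}
Let $r\geq1$, let $\lambda>|\L|+\aleph_0$ be regular, and let $\Gaif(Y)$ contain $K^r_{\lambda^+}$. There is a finite partitioned structure $M$, with at most $r+1$ tuples and no isolated points, such that $\Gaif(M)$ has a path from $A$ to $B$ with interior in $W$, and $G[M]$ maps injectively to $Y$ for every loopless $G$ of size $\leq\lambda$.
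\end{lemma}

\begin{proof}
Let $a_i$, $i<\lambda^+$, be the branch vertices. For $i<j$, let $s_{ij}$ be the concatenation of $r+1$ tuples witnessing the edges of the path from $a_i$ to $a_j$. Take an elementary submodel $N$ of a large $H(\chi)$ with $|N|=\lambda$ and $\lambda+1\subseteq N$, containing $\L$, $Y$ and the subdivided clique. Fix $j\in\lambda^+\setminus N$.

By the $\Delta$-system lemma there is $I\subseteq\lambda$ of size $\lambda$ on which the $s_{ij}$ are uniform in the following sense. They have the same relation symbols, the same equalities between entries, the same positions of path vertices, and the same positions of entries from $N$. Moreover, each position either is constant in $i$, or carries a value that occurs in no other $s_{i'j}$. Their common shape is a finite structure $M$, with injective homomorphisms $s_i:M\to Y$ for $i\in I$. Let $P$ and $A$ be the constant and non-constant points whose values lie in $N$. Let $B$ and $W$ be the constant and non-constant points whose values lie outside $N$.

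The vertex $a_i$ comes from $A$. The index $j$ is definable from $a_j$, and also from any interior vertex of the path from $a_i$ to $a_j$. Hence $a_j$ comes from $B$ and the interior vertices come from $W$.

For distinct $i,i'\in I$, the maps $s_i,s_{i'}$ combine to an injective homomorphism on two copies of $M$ glued along $P\cup B$. Call the points in $P$ and in the two copies of $A$ \emph{old}. The restriction of this homomorphism to the old points belongs to $N$, while the other points are sent outside $N$. Choose in $N$ a maximal family of injective homomorphisms with this restriction, whose images on the other points are pairwise disjoint. If it had size $\leq\lambda$, all these images would lie in $N$, contradicting maximality. So it has more than $\lambda$ members.

Now assume $G\subseteq I$, and map $P\cup A_u$ by $s_u$. Treat the edges one at a time. For each, choose a member of the corresponding family that sends the points that are not old away from the at most $\lambda$ points used so far.
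\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dense}(b)]
Fix $r$ witnessing density. We may take $r\geq1$, since $K_\lambda$ contains $K^1_\lambda$ for infinite $\lambda$. Lemma~\ref{lem:pattern} applies to unboundedly many $\lambda<\kappa$. The number of possible $M$ is finite if $\L$ is finite, and at most $|\L|$ otherwise. So one $M$ serves unboundedly many $\lambda$, and $G[M]\in\Cfrak$ for all loopless $G$ of size $<\kappa$.

Take a shortest path $x_0,\dots,x_s$ from $A$ to $B$ with interior in $W$, and a tuple $\bar m_i$ containing $x_{i-1},x_i$ for each $i\in[s]$. These tuples are distinct, by minimality. Discard all other tuples of $M$, and then the isolated points. Each $\bar m_i$ meets $W$, or meets both $A$ and $B$, so its copies in $G[M]$ are distinct. Permute $\bar m_i$ so that it begins with $(x_{i-1},x_i)$ in all tail copies, and with $(x_i,x_{i-1})$ in all head copies. Call the result $\Phi(G)$. Then $\Phi$ is a faithful functor, and adjoining the structures $\Phi(G)$, $|G|<\kappa$, to $\Cfrak$ gives a full orientation. It remains to show that $\Phi\Psi$ is full.

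The first two coordinates of the tuples of $\Phi(G)$ form the graph $G^*$ obtained by replacing every edge of $G$ by a directed path of length $2s$. Each edge of $G^*$ comes from exactly one tuple. Let $G=\Psi(G_0)$ and $G'=\Psi(G_0')$. A homomorphism $h:\Phi(G)\to\Phi(G')$ induces $h^*:G^*\to G'^*$. It is determined by $h^*$, as $\Phi(G)$ has no isolated points. If $h^*$ sends the vertices of $G$ to vertices of $G'$, it is induced by some $f:G\to G'$, and $h=\Phi(f)$.

Otherwise, since $G$ is connected, $h^*$ sends every vertex $v$ of $G$ into the interior of the path replacing some edge $(f_1(v),f_2(v))$ of $G'$, always at the same distance from its start. For each edge $(v,w)$ of $G$ we then have $f_2(v)=f_1(w)$. Hence $f_1,f_2:G\to G'$ are homomorphisms, and they differ at every vertex. But both lie in the image of $\Psi$, so they agree on the non-empty image of $\Psi(\emptyset)$ in $G$. This is a contradiction.
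\end{proof}

The obstruction at successors is of the kind used against highly connected monochromatic subgraphs in \cite{LH}.

\begin{proof}[Proof of Theorem~\ref{th:dense}(c)]
There is a colouring $c$ of $[\lambda]^2$ with fewer than $\lambda$ colours such that no finitely many colour classes together contain a subdivision of $K_\lambda$. If $\lambda$ is singular, fix a cofinal sequence $(\lambda_\xi)_{\xi<\cf(\lambda)}$ and let $c(\alpha,\beta)$ be the least $\xi$ with $\alpha,\beta<\lambda_\xi$. Finitely many classes then span fewer than $\lambda$ vertices. If $\lambda=\mu^+$ with $\mu$ regular, take $c=\varrho$ from Fact~\ref{fact:rho} and use Lemma~\ref{lem:tree}.

Let $Y$ be the disjoint union of $\lambda$ and the set of colours, with the tuples $R(\alpha,\beta,c(\alpha,\beta))$ for $\alpha<\beta$. As $\Gaif(Y)$ contains $K_\lambda$, the monotone closure of $Y$ has a $\lambda^+$-somewhere dense Gaifman class. Suppose that it has a $\lambda^+$-universal full orientation. By Proposition~\ref{prop:extract}, there are a rigid gadget $M$ and an injection $K_{\lambda,\lambda}\star M\to Y$ that preserves tuples up to the order of their entries.

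Fewer than $\lambda$ points are sent to colours. Delete the vertices in their supports from $K_{\lambda,\lambda}$. A copy of $K_{\lambda,\lambda}$ remains, over which only points of $P$ are sent to colours. Choose finitely many tuples of $M$ witnessing the path of Lemma~\ref{lem:path}. In every remaining copy of these tuples, the entry sent to a colour is one of their finitely many entries in $P$. So finitely many colour classes contain a subdivision of $K_\lambda$, a contradiction.
\end{proof}

\section{Some Questions}

We have not determined the exact large cardinal content of our results.

\begin{question}
Does the statement in Theorem~\ref{th:indep} follow from the existence of an $\omega_1$-strongly compact cardinal? Is such a cardinal a bound on the size of witnesses?
\end{question}

The category constructed under $V=L$ represents every monoid, so this weaker property does not imply universality in $\ZFC$ either. Our positive argument, however, needs several objects.

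\begin{question}
Under a suitable large cardinal hypothesis, is every monotone category that represents all monoids algebraically universal?
\end{question}

Finally, Theorem~\ref{th:dense} settles the relativised problem for finite languages at every uncountable cardinal other than $\aleph_1$ and those in the next question.

\begin{question}
Can Theorem~\ref{th:dense}(b) hold at $\kappa=\lambda^+$ when $\lambda$ is the successor of a singular cardinal? For which weakly inaccessible $\lambda$ does it hold?
\end{question}

\end{document}
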